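# A short proof of Johnston's pushforward formula for punctured Gromov–Witten classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston expressed the punctured Gromov–Witten classes of a logarithmic modification $\widetilde X\to X$, with piecewise polynomial insertions, as sums of virtual classes of strata for $X$ with tautological coefficients. We give a short proof. The insertion is expanded once, by polynomial division, and each term is pushed forward by the projection formula. The coefficients are read off from the quotients.

## 1. The theorem

We work in the setting of [J1, J2], over an algebraically closed field of characteristic zero and with rational coefficients. Let $X\to B$ be a projective log smooth target for punctured theory [ACGS], where $B$ is log smooth or the standard log point. Let $\widetilde X\to X$ be the log étale modification given by a subdivision of $\Sigma(X)$.

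Fix a decorated realizable tropical type $\boldsymbol\tau$ for $X$ and a decorated lift $\boldsymbol\gamma$ to $\widetilde X$. Bold letters include curve classes. Ordinary letters denote the underlying types and also their moduli cones. There are stabilization and evaluation maps
$$
\mathrm{st}:\mathscr M(\widetilde X,\boldsymbol\gamma)\to\mathscr M:=\mathscr M(X,\boldsymbol\tau),
\qquad
\mathrm{ev}:\mathscr M(\widetilde X,\boldsymbol\gamma)\to \mathrm{Ev}=\prod_l\widetilde X_{\kappa_l},
$$
where $\kappa_l\in\Sigma(\widetilde X)$ is the cone assigned to the leg $l$.

A piecewise polynomial $P$ on $\Sigma(\mathrm{Ev})=\prod_l\mathrm{Star}(\kappa_l)/\kappa_l$ defines an operational Chow class on $\mathrm{Ev}$. It also gives a partially defined function $\Sigma(\mathrm{ev})^*P$ on tropical maps: evaluate $P$ at the positions of the legs, modulo the spans of the $\kappa_l$.

From now on, *type* means a realizable type $\sigma$ for $X$ marked by $\tau$. Its cone has a lattice $N_\sigma$ and contains $\tau$ as a face. A contraction of types respecting the markings gives a *face map* $\phi:\sigma\to\sigma'$. Isomorphisms count as face maps. Every face containing $\tau$ is the cone of a type.

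As in [J2], turning a polynomial on a cone into a Chow class requires a choice. A *system of extensions* consists of rational linear projections
$$
r_{\sigma,\omega}:\operatorname{span}\sigma\to\operatorname{span}\omega
\qquad(\omega\text{ a face of }\sigma\text{ containing }\tau)
$$
such that $r_{\sigma',\phi\omega}\circ\phi=\phi\circ r_{\sigma,\omega}$ for every face map $\phi:\sigma\to\sigma'$. A polynomial $p$ on $\sigma$ then extends along each $\phi$ as
$$
p\circ\phi^{-1}\circ r_{\sigma',\phi\sigma}. \tag{1}
$$
These extensions form a piecewise polynomial on the moduli of maps marked by $\sigma$. We denote its operational class by $p$ as well.

**Theorem** (Johnston [J2, Theorem 1.1]). *There is a piecewise polynomial $Q_\gamma$ on a subdivision of $\tau$, with compatible extensions to subdivisions of all types $\sigma$, such that the following hold for every $P$.*

**(a)** *The product $F=Q_\gamma\cdot\Sigma(\mathrm{ev})^*P$, extended by zero, is a piecewise polynomial on a subdivision of each $\sigma$.*

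**(b)** *For every system of extensions, the polynomials $\deg_\sigma F$ on $\sigma$ defined in (7) satisfy*
$$
\mathrm{st}_*\big(\mathrm{ev}^*P\cap[\mathscr M(\widetilde X,\boldsymbol\gamma)]^{\mathrm{vir}}\big)
=\sum_{\boldsymbol\sigma}
\frac{j_{\sigma*}\big(\deg_\sigma F\cap[\mathscr M(X,\boldsymbol\sigma)]^{\mathrm{vir}}\big)}{|\mathrm{Aut}(\boldsymbol\sigma/\boldsymbol\tau)|}
\quad\text{in }A_*(\mathscr M). \tag{2}
$$
*The sum is over isomorphism classes of decorated types marked by $\boldsymbol\tau$, and $j_\sigma$ is the change of marking.*

**(c)** *The polynomial $\deg_\sigma F$ is the $\mathbb G_m^{\dim\sigma}$-equivariant integral of an explicit extension of $F|_\sigma$. It can be computed on any member of an explicit collection of proper toric varieties that is cofinal under toric blowups.*

**(d)** *The extensions can be chosen so that $\deg_\sigma F$ acts as a polynomial in edge lengths and in PL functions on $\Sigma(X)$ evaluated at vertices. This class is tautological in the sense of [Ba].*

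As in [J2, §3], we take the linear functions on each $\sigma$ to be spanned by the functions named in (d). This is automatic for simple normal crossings pairs, and whenever $\overline{\mathcal M}{}_X^{\mathrm{gp}}\otimes\mathbb Q$ is globally generated. It is built into the definition of the coefficients in [J2]. We use it only for (d).

### Earlier work

Abramovich and Wise [AW] proved birational invariance for ordinary log Gromov–Witten theory. Johnston [J1] compared the punctured moduli spaces and computed the pushforward of the virtual class when $\dim\gamma=\dim\tau$.

The only proof of the Theorem known to us is [J2, §3]. It constructs complete fans adapted to the extension data, extends piecewise polynomials to them recursively, and proves a vanishing statement for the resulting integrals. It then decomposes strata of Artin fans as products, using star cone stacks and étale descent. After several reductions, including an injectivity statement for Chow groups, it proves a pushforward formula on Artin fans by induction on degree.

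Piecewise polynomial classes on smooth Artin fans are related to decorated strata in [MPS]. Their homological version and its pushforwards are studied in [PRSS, HHS].

### What is new

The statement, including the use of extensions, is Johnston's. The proof is new. We replace the steps listed above by one elementary division (Lemma 1), arranged so that each term is a stratum class times a class pulled back from the stratum below it. The projection formula then gives (2). We need no product decomposition, no computation of Chow groups of Artin fans, and no geometric induction.

The background in §2 is also the starting point of [J2]. We use no result proved in [J2]. The use of linear projections in Lemma 1 follows the idea of complement maps in toric intersection theory [Th, FP].

Section 6, which the proof does not need, gives an intrinsic recursion for the coefficients and compares them with Johnston's.

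## 2. Background

For a fan $\Phi$, whose cones may carry finite-index sublattices, let $\mathcal A_\Phi$ be its toric stack modulo the torus. A cone $\delta$ with lattice $N_\delta$ gives a closed stratum $V(\delta)$. Its dense open stratum is $BT_\delta$, where $T_\delta=N_\delta\otimes\mathbb G_m$.

Piecewise polynomials define operational Chow classes, compatibly with products and logarithmic pullback. A PL function $x$ gives $c_1(\mathcal O(x))$ [Pa, MR].

**(A) Marked maps** [ACGS, §§3.2, 3.5, 4]. Let $\mathfrak M_\sigma$ be the stack of $\sigma$-marked punctured maps to the relative Artin fan of $X$. It is reduced and pure-dimensional. Near a point of type $\sigma'$, it is smooth-locally strict and smooth over $V(\sigma)\subset\mathcal A_{\sigma'}$.

The map $j_\sigma:\mathfrak M_\sigma\to\mathfrak M_\tau$ is finite and strict. The points of a fibre are the $\sigma$-markings refining the given $\tau$-marking. A curve of type exactly $\sigma$ therefore has $|\mathrm{Aut}(\sigma/\tau)|$ preimages.

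The strict map $\varepsilon:\mathscr M\to\mathfrak M_\tau$ has a perfect obstruction theory. Its base change along $j_\sigma$ is $\coprod\mathscr M(X,\boldsymbol\sigma)$, with the usual obstruction theories. Here $\boldsymbol\sigma$ runs over the decorations of $\sigma$ refining that of $\boldsymbol\tau$.

Fans $\Phi(\sigma)$ inside the cones $\sigma$, compatible with face maps, define a stack $\mathfrak M^\Phi\to\mathfrak M_\tau$. Locally it is the pullback of $\mathcal A_{\Phi(\sigma)}\to\mathcal A_\sigma$.

**(B) Maps to the modification** [J1, Theorem 1.1 in decorated form, and the construction of $\mathfrak M_{\gamma\to\tau}$]. The cone $\gamma\subseteq\tau$ meets the interior of $\tau$. Consider the lifts $\gamma'$ of $\sigma$ and of its faces that are marked by $\gamma$. Their cones and the faces of these cones form a fan $\Phi(\sigma)$, with finite-index sublattices. This fan covers a neighbourhood in $\sigma$ of the relative interior of $\gamma$. Each $\gamma'$ is a union of cones of the subdivision $\widetilde\sigma$ of $\sigma$ given by maximally extended lifts. All these data are compatible with face maps.

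The closed stratum $\mathfrak M_{\gamma\to\tau}\subset\mathfrak M^\Phi$ of $\gamma$ is proper and of Deligne–Mumford type over $\mathfrak M_\tau$. Moreover,
$$
\mathscr M(\widetilde X,\boldsymbol\gamma)=\mathscr M\times_{\mathfrak M_\tau}\mathfrak M_{\gamma\to\tau}
$$
as log stacks, with virtual class $\varepsilon^![\mathfrak M_{\gamma\to\tau}]$.

Here curve classes lie in $H_2$. For other monoids of curve classes, replace $\mathscr M$ by the union of components forming the image of $\mathrm{st}$, as in [J2]. Statement (B) identifies a space and its virtual class; it says nothing about insertions.

**(C) Virtual pullback** [Ma, §4], [HW]. Let $\mathfrak Y$ be pure-dimensional, and proper of Deligne–Mumford type over $\mathfrak M_\tau$. For an operational class $a$ on $\mathscr M\times_{\mathfrak M_\tau}\mathfrak Y$, write
$$
\langle a\rangle_{\mathfrak Y}\in A_*(\mathscr M)
$$
for the pushforward of $a\cap\varepsilon^![\mathfrak Y]$. Virtual pullback commutes with Chern classes and proper pushforward. With the projection formula, this gives two rules.

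- **(C1)** If $\mathfrak D\subset\mathfrak Y$ is an effective Cartier divisor, then $\langle c_1(\mathcal O(\mathfrak D))\,a\rangle_{\mathfrak Y}=\langle a\rangle_{\mathfrak D}$.
- **(C2)** Let $q:\mathfrak Y'\to\mathfrak Y$ be a morphism of such stacks. If the dimensions agree and $q$ has generic degree $d$, then $\langle q^*a\rangle_{\mathfrak Y'}=d\,\langle a\rangle_{\mathfrak Y}$. If $\dim\mathfrak Y'>\dim\mathfrak Y$, then $\langle q^*a\rangle_{\mathfrak Y'}=0$.

**(D) Tori.** An inclusion of lattices $N'\subseteq N$ gives a smooth surjection $BT'\to BT$ of relative dimension $\operatorname{rk}N-\operatorname{rk}N'$. If the ranks agree, it is a gerbe of degree $1/[N:N']$.

**(E) Flags.** A *flag* $h$ is a leg or a half-edge. Let $v_h$ be the position of its vertex and $u_h$ its contact order. Along the corresponding section of the curve, a local coordinate on the branch $h$ defines a section $t_h$ of the characteristic sheaf. Tropically, $t_h$ is the distance from the vertex. By the definition of the tropical map, a local linear function $L$ on the target pulls back as
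$$
L\longmapsto L(v_h)+L(u_h)\,t_h. \tag{3}
$$
An edge $e=\{h,h'\}$ has length $\ell_e=t_h+t_{h'}$.

## 3. Division

### The function $Q_\gamma$

Let $\Delta(\sigma)$ be the second barycentric subdivision of $\widetilde\sigma$. On each ray $\rho$, let $n_\rho$ be the first nonzero point that is integral for $\sigma$ and for every $\gamma'\subseteq\sigma$ containing $\rho$. These data are compatible with face maps.

Let $x_\rho$ be the PL function that equals $1$ at $n_\rho$ and vanishes on the other rays. For $\delta\in\Delta(\sigma)$ put
$$
x_\delta=\prod_{\rho\subseteq\delta}x_\rho,\qquad
N_\delta=\bigoplus_{\rho\subseteq\delta}\mathbb Zn_\rho,\qquad
m_\delta=[N_\sigma\cap\operatorname{span}\delta:N_\delta].
$$
Choose a cone $\eta\in\Delta(\tau)$ with $\eta\subseteq\gamma$ and $\dim\eta=\dim\gamma$. On every $\sigma$, define
$$
Q_\gamma=m\,x_\eta,\qquad m=[N_\gamma:N_\eta].
$$

*Proof of (a).* Put $f=\Sigma(\mathrm{ev})^*P$. It is polynomial on each $\gamma'$, because there the vertex of each leg $l$ moves linearly in a single cone containing $\kappa_l$. By (B), a cone of $\Delta(\sigma)$ containing $\eta$ has an interior point in some $\gamma'$, and hence lies in that $\gamma'$. On all other cones $Q_\gamma$ vanishes. So $F=Q_\gamma f$ extends by zero to a piecewise polynomial on $\Delta(\sigma)$, compatibly with face maps. ∎

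### The expansion

Fix a system of extensions. Choose a rational inner product on the span of each type, invariant under isomorphisms of types. This is possible by averaging. No compatibility with proper faces is required.

The *carrier* of $\delta\in\Delta(\sigma)$ is the smallest face $\omega$ of $\sigma$ containing $\delta$. Call $\delta$ *relevant* if $\omega\supseteq\tau$. In that case define
$$
\pi_\delta:\operatorname{span}\sigma\xrightarrow{\ r_{\sigma,\omega}\ }\operatorname{span}\omega\longrightarrow\operatorname{span}\delta,
$$
where the second map is orthogonal projection for the inner product of $\omega$. The projections $\pi_\delta$ commute with face maps.

**Lemma 1.** *Let $F$ be any piecewise polynomial on $\Delta(\sigma)$ that vanishes on the faces of $\sigma$ not containing $\tau$. There are unique polynomials $p_\delta$ on $\sigma$ such that*
$$
F=\sum_{\delta\text{ relevant}}x_\delta\,p_\delta,\qquad p_\delta=p_\delta\circ\pi_\delta. \tag{4}
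$$

*Proof.* The function $x_\epsilon$ vanishes on a cone $\delta$ unless $\epsilon$ is a face of $\delta$. So both sides of the expansion vanish on cones that are not relevant. On a relevant cone $\delta$, the expansion says
$$
x_\delta\,p_\delta|_\delta=\Big(F-\sum_{\epsilon\subsetneq\delta}x_\epsilon p_\epsilon\Big)\Big|_\delta. \tag{5}
$$
Proceed by increasing $\dim\delta$. Once the expansion holds on the facets of $\delta$, the right side of (5) vanishes on each facet. It is therefore divisible by each coordinate $x_\rho$ of the simplicial cone $\delta$, and hence by $x_\delta$. Thus (5) has a unique solution $p_\delta|_\delta$, which determines $p_\delta=p_\delta\circ\pi_\delta$. ∎

Apply the lemma to $F=Q_\gamma f$. By (5), $p_\delta=0$ unless $\delta\supseteq\eta$. By uniqueness, $p_{\phi\delta}\circ\phi=p_\delta$ for every face map $\phi:\sigma\to\sigma'$.

If $\delta$ has carrier $\sigma$, then $p_{\phi\delta}$ factors through $r_{\sigma',\phi\sigma}$. Hence
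$$
p_{\phi\delta}=p_\delta\circ\phi^{-1}\circ r_{\sigma',\phi\sigma}. \tag{6}
$$
This is exactly the extension (1) of $p_\delta$, which is what makes the projection formula applicable below.

Define
$$
\boxed{\ \deg_\sigma F=\sum_{\substack{\delta\in\Delta(\sigma)\\ \dim\delta=\dim\sigma}}\frac{p_\delta}{m_\delta}\ } \tag{7}
$$
For our $F$, this polynomial is invariant under $\mathrm{Aut}(\sigma/\tau)$. If $F$ is homogeneous of degree $k$, it is homogeneous of degree $k-\dim\sigma$.

## 4. Proof of the pushforward formula

Replace $\mathfrak M_\tau$ by a finite-type open neighbourhood of the image of $\mathscr M$, and the stacks over it by their preimages. All sums of classes below are then finite.

Glue the fans $\Delta(\sigma)$ along all face maps. Call the result $\Delta$, and call its cones *cells*. Each cone of $\Delta(\sigma)$ embeds in $\Delta$, and a cell is determined by its rays. Indeed, after the first barycentric subdivision, the rays of any cone are barycentres of cones of distinct dimensions. Face maps preserve these dimensions, so the cones embed in the glued complex. The second subdivision is then the order complex of the poset of nonzero glued cones.

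Form $\mathfrak M^\Delta$ using the lattices $N_\delta$. It is proper and of Deligne–Mumford type over $\mathfrak M_\tau$. For a cell $\xi\supseteq\eta$, let $\mathfrak V_\xi\subset\mathfrak M^\Delta$ be its closed stratum.

The charts of $\mathcal A_{\Delta(\sigma)}$ are of the form $[\mathbb A^n/\mathbb G_m^n]$. In each chart, the stratum of $\xi$ is a coordinate subspace or is empty. It maps into $V(\tau)$, since $\eta$ meets the interior of $\tau$. By (A), $\mathfrak V_\xi$ is locally smooth over this coordinate subspace. Thus $\mathfrak V_\eta$ is smooth, and $\mathfrak V_\xi$ is the transverse intersection in $\mathfrak V_\eta$ of the divisors of the rays of $\xi$ not in $\eta$.

**Step 1: pass to $\mathfrak V_\eta$.** Give $\widetilde X_{\kappa_l}$ the sub-log structure of sections whose linear functions vanish on $\kappa_l$. This is the log structure defining $\Sigma(\mathrm{Ev})$. Such a function $L$ has $L(u_l)=0$, so by (3) it pulls back to the section $L(v_l)$ on the base of the curve. Hence $\mathrm{ev}$ is a log morphism, and $\mathrm{ev}^*P$ is the class of $f$.

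Cones containing $\eta$ lie in cones $\gamma'$, so there is a map $\mathfrak V_\eta\to\mathfrak M_{\gamma\to\tau}$. Over the dense open stratum it is a base change of $BT_\eta\to BT_\gamma$, which has degree $1/m$. By (B) and (C2),
$$
\mathrm{st}_*\big(\mathrm{ev}^*P\cap[\mathscr M(\widetilde X,\boldsymbol\gamma)]^{\mathrm{vir}}\big)=\langle mf\rangle_{\mathfrak V_\eta}. \tag{8}
$$

**Step 2: expand.** For a cell $\xi\supseteq\eta$, let $x_\xi$ be the product of the coordinate functions of its rays on $\Delta$. A cone of $\Delta(\sigma)$ has at most one face $\delta$ over $\xi$. The polynomials $p_\delta$ therefore glue to a piecewise polynomial $p_\xi$ on the cells containing $\xi$. Extend it to $\Delta$ by writing it as a combination of monomials in the coordinates.

Dividing (4) by $x_\eta$ gives
$$
mf=\sum_{\xi\supseteq\eta}\frac{x_\xi}{x_\eta}\,p_\xi
$$
on the cells containing $\eta$. The factor $x_\xi/x_\eta$ is the product of the divisor classes that cut out $\mathfrak V_\xi$. By (C1),
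$$
\langle mf\rangle_{\mathfrak V_\eta}=\sum_{\xi\supseteq\eta}\langle p_\xi\rangle_{\mathfrak V_\xi}. \tag{9}
$$

**Step 3: push forward each term.** Face maps preserve carriers, so all cones over a given cell $\xi$ have isomorphic carriers. Fix one such carrier $\sigma$. For each $\delta\in\Delta(\sigma)$ over $\xi$, let $\mathfrak W_\delta$ be the closed stratum of $\delta$ in $\mathfrak M^\Delta\times_{\mathfrak M_\tau}\mathfrak M_\sigma$. Near a curve with marking $\phi:\sigma\to\sigma'$, it is the pullback of $V(\phi\delta)$, and it is smooth over $V(\phi\delta)$ by (A). Consider the two maps
$$
\mathfrak V_\xi\longleftarrow\coprod_{\delta\text{ over }\xi}\mathfrak W_\delta\longrightarrow\mathfrak M_\sigma .
$$

The left map is finite. A point of the dense open stratum of $\mathfrak V_\xi$ lies over a curve of type exactly $\sigma$, and its preimages are the $\sigma$-markings of that curve. Both stacks are reduced, so the degree is $|\mathrm{Aut}(\sigma/\tau)|$.

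On the dense open stratum of $\mathfrak W_\delta$, the right map is a base change of $BT_\delta\to BT_\sigma$. By (D), it has positive relative dimension if $\dim\delta<\dim\sigma$, and degree $1/m_\delta$ otherwise.

By (6), the pullback of $p_\xi$ to $\mathfrak W_\delta$ along the left map equals the pullback of the class $p_\delta$ along the right map. Applying (C2) to both maps gives
$$
\langle p_\xi\rangle_{\mathfrak V_\xi}
=\frac1{|\mathrm{Aut}(\sigma/\tau)|}
\sum_{\substack{\delta\in\Delta(\sigma)\text{ over }\xi\\ \dim\delta=\dim\sigma}}
\Big\langle\frac{p_\delta}{m_\delta}\Big\rangle_{\mathfrak M_\sigma}. \tag{10}
$$

By (7)–(10), the left side of (2) equals
$$
\sum_\sigma\frac{\langle\deg_\sigma F\rangle_{\mathfrak M_\sigma}}{|\mathrm{Aut}(\sigma/\tau)|},
$$
summed over isomorphism classes of types. By (A), each numerator is a sum over decorations of $\sigma$. Isomorphic decorations contribute equally, because $\deg_\sigma F$ is invariant. The orbit of $\boldsymbol\sigma$ has $|\mathrm{Aut}(\sigma/\tau)|/|\mathrm{Aut}(\boldsymbol\sigma/\boldsymbol\tau)|$ elements. This proves (b). ∎

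## 5. The form of the coefficients

*Proof of (c).* Let $\Lambda$ be any complete simplicial fan in $\operatorname{span}\sigma$ containing $\Delta(\sigma)$ as a subfan. If $\sigma=0$, take $\Lambda=\Delta(\sigma)$. Otherwise one extra ray suffices: choose a rational interior point $w\in\sigma$, and add the cones
$$
\delta+\mathbb R_{\ge0}(-w),\qquad \delta\in\Delta(\sigma),\quad\delta\subseteq\partial\sigma .
$$
This is a complete fan, because each point outside $\sigma$ is uniquely $y-tw$ with $y\in\partial\sigma$ and $t>0$.

Extend each $x_\rho$ to $\Lambda$ by giving it the value zero on the new rays. The right side of (4) then defines a piecewise polynomial $\widehat F$ on $\Lambda$ extending $F|_\sigma$.

On the toric variety $Z_\Lambda$ with lattice $N_\sigma$, the class $x_\delta\cap[Z_\Lambda]$ is $1/m_\delta$ times the class of the orbit closure of $\delta$ [Fu, §5.1]. The equivariant integral of the class of an orbit closure is $1$ if it is a point and $0$ otherwise. Integration is linear over polynomials, so
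$$
\int_{Z_\Lambda}\widehat F=\sum_{\dim\delta=\dim\sigma}\frac{p_\delta}{m_\delta}=\deg_\sigma F .
$$
By the projection formula, the same holds on every subdivision of $\Lambda$. These subdivisions are cofinal, since any two complete fans have a common refinement. ∎

*Proof of (d).* If $\tau$ has no legs, then $P$ is constant. In that case $F=mP\,x_\eta$ is already expanded with a constant coefficient, and the arguments above need no extensions. So assume that $\tau$ has a leg. Then every vertex of every type carries a flag.

For a type $\omega$, let $E_\omega$ be the vector space with the formal basis $\ell_e$, $L(v_h)$. Here $e$ runs over the edges of $\omega$, $h$ over its flags, and $L$ over a basis of the PL functions on $\Sigma(X)$. A face map $\phi:\omega\to\sigma$ identifies the edges and flags of $\omega$ with the uncontracted ones of $\sigma$. It therefore gives a linear map
$$
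\lambda_\phi:E_\omega\to(\operatorname{span}\sigma)^*,
$$
compatible with further face maps.

The map $\lambda_{\mathrm{id}}$ is onto. By averaging, choose sections $s_\omega$ of it that are compatible with isomorphisms of types. Define $r_{\sigma,\phi\omega}$ by
$$
a\circ\phi^{-1}\circ r_{\sigma,\phi\omega}=\lambda_\phi(s_\omega a)
\qquad\text{for all }a\in(\operatorname{span}\omega)^* .
$$
This is a projection because $s_\omega$ is a section. It depends only on the face $\phi\omega$, by equivariance. It commutes with face maps because the $\lambda_\phi$ do. So we have a system of extensions in which every extended polynomial is a polynomial in the $\ell_e$ and $L(v_h)$.

It remains to identify these classes, by the standard computation also used in [J2]. Since $t_h$ is represented by a local coordinate, $\mathcal O(t_h)$ restricts along the section to the tangent line of the branch $h$. Its first Chern class is $-\psi_h$. Thus (E) gives
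$$
c_1(\mathcal O(\ell_e))=-\psi_h-\psi_{h'},\qquad
c_1(\mathcal O(L(v_h)))=\mathrm{ev}_h^*c_1(\mathcal O(L))+L(u_h)\,\psi_h .
$$
Both classes are tautological. This completes the proof of the Theorem. ∎

## 6. Complement: an intrinsic recursion

Let $e(C)$ denote the equivariant multiplicity of a pointed full-dimensional cone $C$ [Br, §§4–5]. It is additive under subdivision, and for a unimodular cone it is the reciprocal of the product of the coordinates. For a face $\omega\subseteq\sigma$, regard $e(\sigma/\omega)$ as a rational function on $\operatorname{span}\sigma$.

For any $F$ as in Lemma 1, define $\deg_\sigma F$ by (7), and put
$$
I_\sigma(F)=\sum_{\epsilon}e(\epsilon)\,F|_\epsilon .
$$
The sum is over the maximal cones, with lattice $N_\sigma$, of any subdivision on which $F$ is piecewise polynomial. By additivity, $I_\sigma(F)$ depends only on the function $F$.

**Proposition 2.** *We have*
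$$
\deg_\sigma F=I_\sigma(F)-\sum_{\tau\subseteq\omega\subsetneq\sigma}e(\sigma/\omega)\cdot\big((\deg_\omega F)\circ r_{\sigma,\omega}\big). \tag{11}
$$
*In particular, $\deg_\sigma F$ depends only on $F$ and the system of extensions. Moreover, $\deg_\sigma$ is the unique linear operator on these functions with the following two properties.*

1. *If $F$ vanishes on $\partial\sigma$, then $\deg_\sigma F=I_\sigma(F)$.*
2. *If $\delta$ is relevant with carrier $\omega\ne\sigma$, and $p$ is any polynomial on $\omega$, then $\deg_\sigma\big(x_\delta\cdot(p\circ r_{\sigma,\omega})\big)=0$.*

*Proof.* Push $F\cap[Z_{\Delta(\sigma)}]$ forward to the affine toric variety $Z_\sigma$. By localization [Br, §4], the equivariant multiplicity of the result at the fixed point is $I_\sigma(F)$.

If $\delta$ has carrier $\omega$, its orbit closure maps onto that of $\omega$. The map is birational if $\dim\delta=\dim\omega$, and has positive-dimensional fibres otherwise. Hence
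$$
I_\sigma(x_\delta)=
\begin{cases}
e(\sigma/\omega)/m_\delta&\text{if }\dim\delta=\dim\omega,\\
0&\text{otherwise.}
\end{cases}
$$
Apply $I_\sigma$ to (4) and group the terms by carrier. This gives (11), and property 1 follows.

The same computation works on every face containing $\tau$, for any expansion $F=\sum x_\delta p_\delta$ in which each $p_\delta$ factors through the projection $r_{\sigma,\omega}$ to the carrier of $\delta$. The recursion (11) has a unique solution, so any such expansion may be used in (7). This gives property 2.

Finally, every term of (4) is covered by property 1 or property 2, which proves uniqueness. ∎

Properties 1 and 2 are the rules by which Johnston's degree operator is evaluated in [J2, Proposition 3.7, Lemma 3.11 and the proof of Theorem 3.15]. Formula (7) therefore gives the same coefficients.
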